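\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\disc}{{\rm disc}}
\newcommand{\tact}{{\rm Tact}}

\begin{document}

\title{The real Zeuthen problem : curves of degree $d$ tangent to at most $d$ lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the real plane curves of degree $d$ that pass through $d(d+3)/2-l$ real points and touch $l$ real lines. For every $l\leq d$, we prove that all the $(2d-2)^l$ complex solutions can be real, and that for $d\geq 3$ every even number between $0$ and $(2d-2)^l$ occurs as the number of real solutions. The first statement was known for $l\leq 2$ and the second for $l=1$. We extend the first one to tangency with curves of arbitrary degrees, and to hypersurfaces of $\Pbb^n$ tangent to fewer than $\binom{n+d-1}{d}$ lines.
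\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this article is the reality of the characteristic numbers of plane curves. Fix a degree $d\geq 2$, and let $\Ccal$ be a general configuration of $l$ lines and $d(d+3)/2-l$ points in $\Pbb^2$. The nonsingular complex curves of degree $d$ that contain the points and touch the lines are finite in number. This number $N_d(l)$ is a {\em Zeuthen number} \cite{Zeuthen}. It equals $(2d-2)^l$ when $l\leq 2d-2$ (see \cite{Aluffi}).

Suppose now that the points and the lines are real. The number $N_d^\R(l,\Ccal)$ of real solutions depends on $\Ccal$, and the {\em real Zeuthen problem} asks for the set
$$
\mathcal{R}_d(l):=\left\{N_d^\R(l,\Ccal)\ ;\ \Ccal\ \hbox{a general real configuration}\right\}.
$$
The problem is called {\em maximal} when $N_d(l)\in\mathcal{R}_d(l)$.

This is a case of Fulton's question on the number of real solutions of enumerative problems \cite{Fulton-CBMS}. For conics, maximality is part of the work of Ronga-Tognoli-Vust \cite{RTV} on the $3264$ conics. In arbitrary degree, Ronga \cite{Ronga} proved that $\mathcal{R}_d(1)=\{0,2,\ldots,2d-2\}$. Bertrand \cite{Bertrand} stated the problem in the form above, and proved maximality for $l=2$. We know of no earlier maximality result with $l\geq 3$ and $d\geq 3$.

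We solve the real Zeuthen problem whenever the number of lines does not exceed the degree.

\begin{theorem}\label{theo:main}
Let $d\geq 2$ and $1\leq l\leq d$.
\begin{enumerate}
\item[a)] The problem is maximal. More precisely, given any $l$ distinct real lines, no three of them concurrent, one can choose the real points so that there are exactly $(2d-2)^l$ solutions, all of them real and nonsingular.
\item[b)] If $d\geq 3$, then $\mathcal{R}_d(l)=\{0,2,4,\ldots,(2d-2)^l\}$.
\end{enumerate}
\end{theorem}

Two extensions of {\em a)} are stated in \S \ref{sec:results}, and the relation with earlier work is discussed in \S \ref{sec:comparison}. The range $l>d$ is not treated here.

\subsection{Regular configurations}\label{sec:regular}

We work in $\Pbb^n$ with $n\geq 2$. Let $V$ be the space of real forms of degree $d\geq 2$ in $n+1$ variables, and put
$$
N=\dim V-1,\qquad \delta=2d-2.
$$
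For a line $L\subset\Pbb^n$, we denote by $\disc_L(f)$ the discriminant of the binary form $f|_L$. It is a homogeneous polynomial of degree $\delta$ in $f$, which we take real when $L$ is real. Points of $\Pbb^n$ are represented by vectors, so that forms can be evaluated at them. We use the same letter for a hyperplane and for a linear form defining it.

A {\em configuration} consists of lines $L_1,\ldots,L_l$ and points $p_1,\ldots,p_{N-l}$. Its {\em solutions} are the points $[f]\in\Pbb(V_\C)$ such that
\begin{equation}\label{eq:system}
f(p_j)=0\quad (1\leq j\leq N-l),\qquad\quad \disc_{L_i}(f)=0\quad (1\leq i\leq l).
\end{equation}

A solution of a square system is {\em simple} if the Jacobian matrix is invertible there. Two standard facts will be used throughout.
\begin{itemize}
\item A simple solution of a real system persists under small real perturbations of the system. It stays real if it was real, and non-real otherwise.
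\item An intersection of hypersurfaces of degrees $e_1,\ldots,e_N$ in $\Pbb^N$ has at most $e_1\cdots e_N$ irreducible components (\cite{Fulton-IT}, Example 12.3.1). So a system with $e_1\cdots e_N$ simple solutions has no other solution.
\end{itemize}

\begin{definition}
A configuration is {\em regular} if (\ref{eq:system}) has $\delta^l$ simple solutions, and if all of them are nonsingular hypersurfaces.
\end{definition}

Regularity is an open condition, and the number of real solutions is locally constant on the regular real configurations. A non-empty open set of real configurations is Zariski dense in the variety of complex configurations. Hence a number of real solutions attained by one regular configuration is also attained by general ones, and the general number of complex solutions is then $\delta^l$.

\subsection{Description of the other results}\label{sec:results}

\subsubsection*{Hypersurfaces}

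\begin{theorem}\label{theo:hypersurfaces}
Let $n,d\geq 2$ and $l<\binom{n+d-1}{d}$. There is a regular real configuration of $l$ lines and $N-l$ points in $\Pbb^n$ whose $(2d-2)^l$ solutions are all real.
\end{theorem}

For $n=2$, the hypothesis reads $l\leq d$.

\subsubsection*{Tangency with curves}

In the plane, the lines can be replaced by curves. Their degrees are not required to be small with respect to $d$.

\begin{theorem}\label{theo:curves}
Let $d\geq 2$, $l\leq d$, and $m_1,\ldots,m_l\geq 1$. There are nonsingular real plane curves $C_1,\ldots,C_l$ of degrees $m_1,\ldots,m_l$, and $d(d+3)/2-l$ real points, such that exactly
$$
\prod_{i=1}^l m_i\,(m_i+2d-3)
$$
complex curves of degree $d$ pass through the points and touch every $C_i$. All these solutions are simple, nonsingular and real.
\end{theorem}

\begin{example}
In each of the following problems, all the solutions can be real:
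\begin{itemize}
\item the $64$ cubics through $6$ points and tangent to $3$ lines,
\item the $1296$ quartics through $10$ points and tangent to $4$ lines,
\item the $1000$ cubics through $6$ points and tangent to $3$ conics,
\item the $262144$ cubic surfaces through $10$ points and tangent to $9$ lines.
\end{itemize}
\end{example}

\subsection{Comparison with the results of Ronga and Bertrand}\label{sec:comparison}

The case $l=1$ of Theorem \ref{theo:main} is Ronga's theorem, and the case $l=2$ of part {\em a)} is Bertrand's. Bertrand takes the tangent lines among the coordinate axes and counts tropical curves with Mikhalkin's lattice paths. That setting has room for three lines at most.

We place the tangent lines inside one reducible curve $f_0$ of degree $d$, and the points very close to that curve. All the solutions then have the form $f_0+\epsilon h$. A point close to a node of $f_0$ prescribes the value of $h$ at this node. Once these values are prescribed, the lines no longer interact, and on each of them the problem is solved by Rolle's theorem. For part {\em b)}, we restore a weak interaction between the lines, so that the real solutions can be removed two at a time.

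The use of small perturbations of unions of lines is classical in real algebraic geometry (see Brusotti \cite{Brusotti}). The linear algebra of \S \ref{sec:star} is that of star configurations \cite{GHM}. We prove the few facts that we need about both.

\section{Linearization along a union of hyperplanes}

\subsection{The linearized system}\label{sec:linearized}

Let $f_0\in V$ be the product of $d$ pairwise non-proportional real linear forms. Suppose that the real lines $L_1,\ldots,L_l$ and the real points $p_1,\ldots,p_{N-l}$ lie on $\{f_0=0\}$. Given real numbers $v_j$, we consider the system
\begin{equation}\label{eq:linearized}
h(p_j)=v_j\quad (1\leq j\leq N-l),\qquad\quad \disc_{L_i}(h)=0\quad (1\leq i\leq l),
\end{equation}
where the unknown $h$ belongs to $V_\C/\C f_0\simeq\C^N$.

\begin{proposition}\label{prop:transfer}
Suppose that (\ref{eq:linearized}) has $\delta^l$ simple solutions, exactly $c$ of which are real.
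\begin{enumerate}
\item There is a regular real configuration with exactly $c$ real solutions.
\item Suppose moreover that $n=2$, that no three components of $f_0$ are concurrent, and that none of these solutions vanishes at a node of $f_0$. Then the lines of this configuration can be taken equal to $L_1,\ldots,L_l$.
\end{enumerate}
\end{proposition}

{\em Proof :} Choose a decomposition $V=\R f_0\oplus W$, and view (\ref{eq:linearized}) as a system on $W_\C$. There are balls $B_j\subset\R^{n+1}$ centered at the $p_j$ such that, for all $p_j'\in B_j$, the system
\begin{equation}\label{eq:moved}
h(p'_j)=v_j,\qquad \disc_{L_i}(h)=0
\end{equation}
has $\delta^l$ simple solutions close to the original ones, exactly $c$ of which are real.

The function $f_0$ takes both signs on $B_j$, since $B_j$ contains a point where exactly one factor of $f_0$ vanishes. So for every small $\epsilon>0$ we can choose $p_j'\in B_j$ with $f_0(p_j')=-\epsilon v_j$. The map $h\mapsto [f_0+\epsilon h]$ is a real affine chart of $\Pbb(V_\C)$, and for $f=f_0+\epsilon h$ we have
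$$
f(p'_j)=\epsilon\,\big(h(p'_j)-v_j\big),\qquad \disc_{L_i}(f)=\epsilon^{\delta}\,\disc_{L_i}(h).
$$
Thus the configuration $(L_i;p'_j)$ has $\delta^l$ simple solutions, exactly $c$ of which are real, and no other solution. It remains to deal with nonsingularity.

In case {\em 2.}, a singular point of $f_0+\epsilon h$ must be close to a node $z$ of $f_0$. In an affine chart, $f_0+\epsilon h$ has a unique critical point near $z$, with critical value $\epsilon h(z)+O(\epsilon^2)$. This value is not zero if the balls and $\epsilon$ are small. So the configuration is regular.

In the general case, the solutions are close to $f_0$, hence reduced, and this stays true for nearby configurations. Let $\Sigma\subset\Pbb(V_\C)$ be the set of reduced singular hypersurfaces. We have $\dim\Sigma\leq N-1$. A general line meets a reduced hypersurface transversally, so the configurations having a given $[f]\in\Sigma$ as a solution form a set of codimension at least $N$. The configurations with some solution in $\Sigma$ are therefore contained in a proper subvariety. We avoid it by a small real perturbation. $\Box$

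\subsection{Rational functions on a line}

Let $\rho$ be a real rational function of degree $e\geq 1$ on a real projective line, with $e$ simple real poles. It has $2e-2$ complex critical points, counted with multiplicity. We say that $\rho$ is {\em Morse} if it has $2e-2$ distinct critical values. In that case the critical points are nondegenerate, and a critical point is real if and only if its value is real. We say that $\rho$ is {\em maximal} if it is Morse and all its critical points are real. Both properties are open, and they are not affected by adding a real constant to $\rho$.

\begin{definition}
A {\em datum} on a real line $L$ consists of $d$ distinct real points of $L$, the {\em base points}, together with a non-zero real value at each of them.
\end{definition}

The forms of degree $d$ on $L$ that take these values are the $P+u\Omega$, $u\in\C$. Here $P$ is a real form taking the values, and $\Omega$ is a real form whose zeros are the base points. We attach to the datum the function $\rho=P/\Omega$, and we call the datum Morse, or maximal, when $\rho$ is so. In an affine coordinate for which the base points $x_a$ are finite, with values $w_a$, we have
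\begin{equation}\label{eq:partial}
\rho(x)={\rm constant}+\sum_{a}\frac{w_a}{\Omega'(x_a)\,(x-x_a)}\,.
\end{equation}

\begin{lemma}\label{lem:pencil}
Suppose that the datum is Morse, with $r$ real critical points. Then $u\mapsto\disc_L(P+u\Omega)$ has $\delta$ simple roots, exactly $r$ of which are real. Each of the corresponding forms has one double zero and $d-2$ simple zeros, and none of these zeros is a base point.
\end{lemma}

{\em Proof :} The polynomial has degree $\delta$, with leading coefficient $\disc_L(\Omega)\neq 0$. It vanishes when $-u$ is one of the $\delta$ critical values of $\rho$. The zeros of $P+u\Omega$ form the fiber $\rho^{-1}(-u)$. Such a fiber contains no pole and exactly one critical point, which is nondegenerate. $\Box$

\medskip

The next lemma produces maximal functions on many lines at once.

\begin{lemma}\label{lem:rolle}
Let $e\geq 1$. Consider finitely many real lines $L\subset\Pbb^n$, and on each of them a real form $\Omega_L$ of degree $e$ with $e$ distinct real zeros. There is a real form $g$ of degree $e$ on $\Pbb^n$, vanishing at none of these zeros, such that every $g|_L/\Omega_L$ is maximal.
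\end{lemma}

{\em Proof :} Choose a real hyperplane containing no zero of any $\Omega_L$. Let $g$ be the product of $e$ general real hyperplanes close to it. On each circle $L(\R)$, the function $\rho=g/\Omega_L$ has $e$ distinct zeros, which lie in an arc containing no pole. The $e$ poles lie in the complementary arc. We apply Rolle's theorem to $\rho$ on the first arc and to $1/\rho$ on the second. This gives $2e-2$ distinct real critical points, which must then be nondegenerate.

These points persist when $g$ is perturbed. If $t$ is one of them, the differential of its critical value with respect to $g$ is the linear form $\dot g\mapsto \dot g(t)/\Omega_L(t)$. Distinct points of $L$ give distinct linear forms. Hence a general small perturbation of $g$ separates the critical values on every $L$. $\Box$

\medskip

We also need to know the effect of adding poles with small residues.

\begin{lemma}\label{lem:poles}
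Let $\rho$ be Morse, with $r$ real critical points. Let $x_1,\ldots,x_b\in\R$ be such that the $\rho(x_a)$ are finite, pairwise distinct, and are not critical values. Let $c_1,\ldots,c_b$ be non-zero real numbers. For small $\tau>0$, the function
$$
\rho_\tau(x)=\rho(x)+\tau\sum_{a=1}^b\frac{c_a}{x-x_a}
$$
is Morse, and it has exactly $r+2\,\sharp\{a\,;\ c_a\rho'(x_a)>0\}$ real critical points.
\end{lemma}

{\em Proof :} The critical points of $\rho$ persist. As $\tau\to 0$, we have
$$
\frac{\rho_\tau(x_a+\sqrt{\tau}\,\xi)-\rho(x_a)}{\sqrt{\tau}}\longrightarrow \rho'(x_a)\,\xi+\frac{c_a}{\xi}
$$
locally uniformly in $\xi\in\C\setminus\{0\}$. The limit has two nondegenerate critical points, with distinct values. They are real if and only if $c_a\rho'(x_a)>0$. So $\rho_\tau$ has two critical points near $x_a$, real under the same condition, and their values are distinct and close to $\rho(x_a)$. Since $\deg\rho_\tau=\deg\rho+b$, we have found all the critical points. Their values are pairwise distinct by the hypothesis on the $\rho(x_a)$. $\Box$

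\section{Proof of the main theorem}

\subsection{Star configurations}\label{sec:star}

Let $H_1,\ldots,H_{n+d-1}$ be real linear forms on $\R^{n+1}$, any $n+1$ of which are independent. The intersections of $n$ of these hyperplanes are called the {\em vertices}. To a set $I$ of $n-1$ indices we associate
$$
L_I=\bigcap_{i\in I}H_i\qquad {\rm and}\qquad \Omega_I=\prod_{i\notin I}H_i\in V.
$$
There are $\binom{n+d-1}{d}$ lines $L_I$. The form $\Omega_I$ vanishes at all the vertices, and on $L_{I'}$ for every $I'\neq I$. Its restriction to $L_I$ has $d$ simple zeros, namely the vertices lying on $L_I$.

\begin{lemma}\label{lem:star}
The vertices impose independent conditions on $V$, and the $\Omega_I$ form a basis of the space of forms vanishing at all the vertices.
\end{lemma}

{\em Proof :} Let $J$ be a set of $n$ indices. The form $\prod_{i\notin J}H_i$ has degree $d-1$, and it vanishes at every vertex except the one defined by $J$. Multiplying it by a general linear form, we get the first assertion. The forms vanishing at the vertices thus make up a space of dimension $\binom{n+d}{n}-\binom{n+d-1}{n}=\binom{n+d-1}{d}$. By restriction to the lines, we see that the $\Omega_I$ are independent. $\Box$

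\subsection{Maximality}\label{sec:maximality}

In this section we prove Theorem \ref{theo:hypersurfaces} and part {\em a)} of Theorem \ref{theo:main}.

By Lemma \ref{lem:rolle}, there is $g\in V$, non-zero at the vertices, such that $g/\Omega_I$ is maximal on $L_I$ for every $I$. Fix one set $I_0$ and take $f_0=\Omega_{I_0}$. The hypersurface $\{f_0=0\}$ contains all the vertices and all the lines $L_I$ with $I\neq I_0$. We impose the following conditions on $h\in V_\C/\C f_0$.
\begin{itemize}
\item At each vertex $p$, we ask that $h(p)=g(p)$.
\item On $l$ of the lines $L_I$, $I\neq I_0$, we ask that $\disc_{L_I}(h)=0$.
\item On each remaining line $L_I$, $I\neq I_0$, we ask that $h(p)=g(p)$ at one real point $p$ which is not a vertex.
\end{itemize}
There are $N$ conditions, and they form a system of type (\ref{eq:linearized}). By Lemma \ref{lem:star}, the conditions at the vertices are independent and define the affine space
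\begin{equation}\label{eq:affine}
h=g+\sum_{I\neq I_0}u_I\,\Omega_I,\qquad u_I\in\C.
\end{equation}
The restriction of this form to $L_I$ is $g+u_I\Omega_I$. So the condition attached to $L_I$ involves only the variable $u_I$. For a line of the second kind, it is the linear equation $u_I=0$. For a tangent line, it has $\delta$ simple real roots by Lemma \ref{lem:pencil}.

The system has therefore $\delta^l$ simple real solutions, and Theorem \ref{theo:hypersurfaces} follows from Proposition \ref{prop:transfer}.

Now let $n=2$. Any $l\leq d$ distinct real lines, no three concurrent, can be completed to $d+1$ real lines with the same property. We take for $L_{I_0}$ one of the added lines. The nodes of $f_0$ are vertices, so no solution vanishes there. The second point of Proposition \ref{prop:transfer} gives part {\em a)} of Theorem \ref{theo:main}. $\Box$

\subsection{Intermediate values : choice of the signs}\label{sec:signs}

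We turn to part {\em b)}. From now on $n=2$, $d\geq 3$ and $1\leq l\leq d$. Non-real solutions come in conjugate pairs and $\delta^l$ is even, so the elements of $\mathcal{R}_d(l)$ are even. Conversely, let $c$ be even with $0\leq c\leq\delta^l$. Put $T=\delta^{l-1}$. Since $c/2\leq (d-1)T$, we can write
\begin{equation}\label{eq:c}
c=2\,(aT+r),\qquad 0\leq a\leq d-2,\qquad 0\leq r\leq T.
\end{equation}

The curve $f_0$ will consist of $d-1$ lines $H_1,\ldots,H_{d-1}$ and of a last line. The tangent lines will be $H_1,\ldots,H_{l-1}$ and the last line. We call $H_j$ {\em auxiliary} if $j\geq l$. We first build a system on $H_1\cup\cdots\cup H_{d-1}$ with $T$ solutions, all real. The number of real extensions of each solution to the last line will depend only on its signs at $d-1$ points.

Take distinct real lines $H_1,\ldots,H_{d-1}$, no three concurrent, and call {\em nodes} their intersection points. Let $\omega_j$ be the restriction to $H_j$ of $\prod_{i\neq j}H_i$. By Lemma \ref{lem:rolle}, there is a real form $g$ of degree $d-2$, non-zero at the nodes, such that $\sigma_j=g/\omega_j$ is maximal on each $H_j$.

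Choose a real line $M$ through no node such that, for every $j$, the value of $\sigma_j$ at $y_j:=M\cap H_j$ is not a critical value. Choose a real point $q\in M$ lying on no $H_j$. We fix an affine chart that contains the nodes, the $y_j$ and $q$. Forms are now viewed as polynomials in this chart, so they have signs, and each line is given an affine coordinate. To each node $z$ we assign the value
$$
w(z)=M(z)^2g(z)\neq 0.
$$
Each $H_j$ carries $d-2$ nodes, so two more base points are needed to get a datum.

\begin{lemma}\label{lem:complete}
Let $y_j'\neq y_j$ be a real point of $H_j$ close enough to $y_j$. There are values at $y_j$ and $y'_j$, of opposite signs, which form with the values $w(z)$ a maximal datum on $H_j$. Either sign can be obtained at $y_j$, by choosing the side of $y_j$ on which $y_j'$ lies.
\end{lemma}

{\em Proof :} Write $M|_{H_j}=\kappa\,(x-y_j)$, and put
$$
\Omega=\kappa^2(x-y_j)(x-y'_j)\,\omega_j,\qquad 
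\rho_0(x)=\sum_{z}\frac{w(z)}{\Omega'(z)\,(x-z)},
$$
where $z$ runs over the nodes of $H_j$. For $y'_j=y_j$, the function $\rho_0$ equals $\sigma_j$ up to a constant. Let $\theta=\pm1$ be the sign of $\sigma_j'(y_j)$. When $y'_j\neq y_j$ is close to $y_j$, the function $\rho_0$ is maximal and its derivative has sign $\theta$ between $y_j$ and $y_j'$, endpoints included. Moreover $\rho_0(y_j)$ and $\rho_0(y'_j)$ are distinct and are not critical values. By Lemma \ref{lem:poles}, the function
$$
\rho_0(x)+\frac{\tau\theta}{x-y_j}+\frac{\tau\theta}{x-y'_j}
$$
is maximal for small $\tau>0$. By (\ref{eq:partial}), it corresponds to the values $\tau\theta\,\Omega'(y_j)$ and $\tau\theta\,\Omega'(y'_j)$. They have opposite signs, because $y_j$ and $y_j'$ are consecutive simple zeros of $\Omega$. Finally $\Omega'(y_j)=\kappa^2(y_j-y'_j)\,\omega_j(y_j)$ changes sign with $y_j-y_j'$. $\Box$

\medskip

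Let $\Omega_M$ be the monic polynomial on $M$ with zeros $q,y_1,\ldots,y_{d-1}$. We define the {\em good sign} for the index $j$ to be the sign of
$$
-\,\Omega_M'(y_j)\,\Omega_M'(q).
$$
It depends only on the order of these $d$ points along $M$. We now make the following choices, in this order.

\begin{enumerate}
\item For $2\leq j\leq d-1$, we put on $H_j$ a datum given by Lemma \ref{lem:complete}. We arrange that the value at $y_j$ has the good sign for exactly $a$ of these indices.
\item For the same $j$, we define a finite set $S_j$ of real polynomials on $H_j$. If $H_j$ is a tangent line, $S_j$ consists of the $\delta$ polynomials of Lemma \ref{lem:pencil}. If $H_j$ is auxiliary, we prescribe a real value at one more point of $H_j$, and $S_j$ consists of the unique interpolating polynomial.
\item For $y\in H_1(\R)$, let $M_y$ be the line through $q$ and $y$. We choose a compact interval $J\subset H_1(\R)$, with $y_1$ in its interior, so small that the following holds for all $y\in J$. The points $q$ and $M_y\cap H_j$ are distinct, finite, and ordered as on $M$. Moreover, for $j\geq 2$, every element of $S_j$ has the same non-zero sign at $M_y\cap H_j$ as at $y_j$.
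\item We put on $H_1$ a datum given by Lemma \ref{lem:complete}, with $y'_1\in J$. We define $S_1$ as in step 2.
\end{enumerate}

At this stage, the conditions on $H_1\cup\cdots\cup H_{d-1}$ have $T$ solutions. They are real, and they are indexed by $S=S_1\times\cdots\times S_{d-1}$.

\subsection{Intermediate values : separation of the zeros}\label{sec:separation}

If $l\geq 3$, many of these solutions have the same restriction to $H_1$, so they change sign at the same points. We remedy this as follows. For $2\leq j\leq l-1$, we move the base point situated at the node $z_j=H_1\cap H_j$ along $H_j$ by a small amount $\eta_j$, and we keep its value $w(z_j)$.

The line $H_j$ still carries a maximal datum. The value at $z_j$ is no longer prescribed, but it is determined by the solution chosen on $H_j$, and it is close to $w(z_j)$. So each choice of solutions on $H_2,\ldots,H_{d-1}$ defines a maximal datum on $H_1$. For small $\eta=(\eta_j)$, we still have $T$ real solutions. They depend analytically on $\eta$ and are indexed by $s\in S$. The sign properties of step 3 remain true. We denote by $h_{s,\eta}$ the restriction to $H_1$ of the solution with index $s$.

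\begin{lemma}\label{lem:dial}
For a suitable small $\eta$, there is a point $y\in J$ at which none of the $T$ polynomials $h_{s,\eta}$ vanishes, and at which exactly $r$ of them have the good sign for the index $1$.
\end{lemma}

{\em Proof :} All the $h_{s,\eta}$ take the prescribed values at $y_1$ and $y'_1$, and these values have opposite signs. So the number of polynomials with the good sign is $0$ at one of these points and $T$ at the other. This settles the case $l=1$.

Let $l\geq 2$. By Lemma \ref{lem:pencil}, the polynomial $h_{s,\eta}$ changes sign only at simple zeros. It is enough to find $\eta$ such that no two of the $h_{s,\eta}$ have a common simple zero between $y_1$ and $y_1'$. Indeed, the number of good signs then varies by steps of $\pm1$ along this segment, so it takes the value $r$.

Let $s\neq s'$. We have $h_{s,0}=s_1$. If $s_1\neq s'_1$, then $s_1-s'_1$ vanishes only at the base points, where $s_1\neq 0$. So $h_{s,\eta}$ and $h_{s',\eta}$ have no common zero for small $\eta$.

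Suppose that $s_1=s'_1$. Then $s_j\neq s'_j$ for some $j$ with $2\leq j\leq l-1$. Let $\zeta$ be a simple zero of $s_1$ on the segment. It moves to zeros $\zeta_s(\eta)$ and $\zeta_{s'}(\eta)$ of $h_{s,\eta}$ and $h_{s',\eta}$. We have to show that these two analytic functions are different.

First we vary the value at $z_j$ in the datum of $H_1$, with unit speed. Let $\dot h$ be the resulting derivative of $s_1$, viewed as a form of degree $d$. It equals $1$ at $z_j$, and it vanishes at the $d-1$ other base points. It also vanishes at the double zero of $s_1$, since a double zero is maintained along the deformation. These $d$ distinct points are all the zeros of $\dot h$, and $\zeta$ is not one of them. Hence $\zeta$ moves with the speed
$$
\lambda=-\,\dot h(\zeta)\Big/\frac{ds_1}{dx}(\zeta)\neq 0.
$$
Next, the solution on $H_j$ issued from $s_j$ takes the value $w(z_j)$ at $z_j+\eta_j$. Its value at $z_j$ is thus $w(z_j)-\eta_j\frac{ds_j}{dx}(z_j)+O(\eta_j^2)$. The other values of the datum of $H_1$ do not depend on $\eta_j$. We obtain
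$$
\frac{\partial(\zeta_s-\zeta_{s'})}{\partial\eta_j}(0)=-\lambda\,\frac{d(s_j-s'_j)}{dx}(z_j).
$$
The right hand side is not zero, because $s_j-s'_j$ has a simple zero at each base point of $H_j$.

There are finitely many triples $(s,s',\zeta)$. So a general small $\eta$ has the required property. $\Box$

\subsection{Conclusion}

Fix $\eta$ and $y$ as in Lemma \ref{lem:dial}, and take
$$
f_0=H_1\cdots H_{d-1}\,M_y.
$$
No three of these $d$ lines are concurrent. Restriction identifies $V_\C/\C f_0$ with the space of $d$-tuples of forms on the lines that agree at the intersection points. Indeed, the map is injective, and both spaces have dimension $d(d+1)-\binom{d}{2}=N$.

We complete the conditions of \S \ref{sec:signs} and \S \ref{sec:separation} with
$$
h(q)=v,\qquad \disc_{M_y}(h)=0,
$$
where $v>0$ is large. There are $l$ tangency conditions, and the number of prescribed values is
$$
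\binom{d-1}{2}+2(d-1)+(d-l)+1=N-l.
$$
So we have a system of type (\ref{eq:linearized}).

Let $s\in S$. The solution with index $s$ takes non-zero values $w_j(s)$ at the points $t_j=M_y\cap H_j$. Together with $h(q)=v$, they form a datum on $M_y$. Put $\Omega=(x-q)\prod_j(x-t_j)$. By (\ref{eq:partial}), the function attached to this datum is, up to an additive constant, $v$ times
$$
\frac{1}{\Omega'(q)\,(x-q)}+\frac{1}{v}\,\sum_{j=1}^{d-1}\frac{w_j(s)}{\Omega'(t_j)\,(x-t_j)}\,.
$$
The first term has degree one, and its derivative has the sign of $-\Omega'(q)$. We apply Lemma \ref{lem:poles} with $\tau=1/v$. For $v$ large, the datum is Morse for every $s$, and its number of real critical points is
$$
2\,\sharp\left\{j\,;\ w_j(s)\ \hbox{has the good sign for the index}\ j\right\}.
$$
For each $s$, exactly $a$ indices $j\geq 2$ contribute. The index $j=1$ contributes for exactly $r$ elements $s$. By Lemma \ref{lem:pencil}, the system has $T\delta=\delta^l$ solutions, and by (\ref{eq:c}) the number of real ones is $2(aT+r)=c$.

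These solutions are simple. To see this, take a vector in the kernel of the Jacobian matrix, and restrict it successively to $H_2,\ldots,H_{d-1}$, then to $H_1$, and then to $M_y$. At each step, it vanishes at the $d$ base points of the datum. It then vanishes on the whole line, because the remaining equation in the variable $u$ has simple roots.

Proposition \ref{prop:transfer} shows that $c\in\mathcal{R}_d(l)$. The proof of Theorem \ref{theo:main} is complete. $\Box$

\section{Tangency with curves of arbitrary degree}

In this section $n=2$ and $d\geq 2$. Let $\Gamma$ be a nonsingular real plane curve of degree $m$. The forms $f\in V_\C$ whose restriction to $\Gamma$ has a multiple zero, or vanishes, define the dual variety of the curve $\Gamma$ embedded by the forms of degree $d$. This variety is a hypersurface, and its degree is the number of ramification points of a general pencil (see \cite{GKZ}, Chapters 1 and 2). By the Riemann-Hurwitz formula, this degree is
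$$
\mu(m)=m(m-3)+2md=m\,(m+2d-3).
$$
We denote by $\tact_\Gamma$ a real equation of this hypersurface.

\subsection{A curve adapted to a pencil}

We use homogeneous coordinates $(X:Y:Z)$.

\begin{lemma}\label{lem:curve}
Let $P(X,Z)$ and $\omega(X,Z)$ be real forms of degrees $d$ and $d-1$ such that $P/(Z\omega)$ is maximal of degree $d$. For every $m\geq 1$, there is a nonsingular real curve $\Gamma$ of degree $m$ such that the polynomial
$$
u\longmapsto \tact_\Gamma\big(Y\omega+P+u\,Z\omega\big)
$$
has $\mu(m)$ simple real roots.
\end{lemma}

{\em Proof :} On $U=\{Z\omega\neq0\}$, consider the function $\rho=Y/Z+P/(Z\omega)$. Its differential vanishes nowhere. Its restriction to the line $Y=0$ has $\delta$ nondegenerate real critical points, and the same is true on every nearby real line.

Choose $m$ general real lines close to $Y=0$, and let $F$ be the product of their equations. No three of them are concurrent. Their intersection points lie in $U$, and are not critical for the restriction of $\rho$ to either line. The curve $F=0$ meets $Z\omega=0$ transversally at $md$ points.

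There is a real form $Q$ of degree $m$ with arbitrarily prescribed non-zero values at the nodes of $F$. For $m\geq 2$, one takes a combination of the products of $m-2$ of the lines with $Z^2$. Then the curve $\Gamma_\tau=\{F=\tau Q\}$ is nonsingular for small $\tau>0$.

Near a node $z$, we can write $F/Q=\xi\eta$ in real analytic coordinates $(\xi,\eta)$ centered at $z$. We have
$$
\rho=\rho(z)+\alpha\xi+\beta\eta+\cdots,\qquad \alpha\beta\neq 0.
$$
Changing the sign of $Q(z)$ changes the sign of $\alpha\beta$. We choose $Q$ so that $\alpha\beta>0$ at every node. On $\Gamma_\tau$, put $\xi=\sqrt{\tau}\,s$ and $\eta=\sqrt{\tau}/s$. As $\tau\to0$, the function $(\rho-\rho(z))/\sqrt{\tau}$ tends to $\alpha s+\beta/s$, which has two nondegenerate real critical points. So for small $\tau$, the restriction of $\rho$ to $\Gamma_\tau\cap U$ has
$$
m\,\delta+2\binom{m}{2}=\mu(m)
$$
distinct nondegenerate real critical points.

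Let $E$ be the affine equation of $\Gamma_\tau$. At such a point $t$ we have $d\rho=\lambda_t\,dE$, with $\lambda_t\neq0$. The differential of the critical value with respect to $E$ is $\dot E\mapsto-\lambda_t\dot E(t)$. These linear forms are pairwise distinct. Hence a general small real perturbation $\Gamma$ of $\Gamma_\tau$ gives $\mu(m)$ distinct real critical values.

The opposites of these values are roots of our polynomial. The curve $\Gamma$ is still transverse to $Z\omega=0$, so the coefficient $\tact_\Gamma(Z\omega)$ of $u^{\mu(m)}$ is not zero. Thus the polynomial has degree $\mu(m)$, and its roots are real and simple. $\Box$

\subsection{Proof of Theorem \ref{theo:curves}}

We return to the construction of \S \ref{sec:maximality}, with $d+1$ real lines $H_0,H_1,\ldots,H_d$ in general position. We have
$$
f_0=H_1\cdots H_d,\qquad \Omega_i=H_0\,f_0/H_i\quad(1\leq i\leq d),
$$
and $g\in V$ is such that $g/\Omega_i$ is maximal on $H_i$ for every $i$.

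For $1\leq i\leq l$, choose real coordinates $(X:Y:Z)$, depending on $i$, with $Y=H_i$ and $Z=H_0$. Let $P_i$ and $\omega_i$ be the restrictions of $g$ and $f_0/H_i$ to $Y=0$. The restriction of $\Omega_i$ is $Z\omega_i$. So Lemma \ref{lem:curve} applies, and it gives a curve $\Gamma_i$ of degree $m_i$. We flatten this curve onto $H_i$ by putting
$$
A_{i,\epsilon}(X,Y,Z)=(X,\epsilon Y,Z),\qquad C_i=A_{i,\epsilon}(\Gamma_i).
$$
Write $V=\R f_0\oplus W$. For $h\in W_\C$ and $\epsilon\neq 0$, the curve $f_0+\epsilon h$ touches $C_i$ if and only if
$$
\Phi_i(h,\epsilon):=\tact_{\Gamma_i}\Big(\epsilon^{-1}(f_0+\epsilon h)\circ A_{i,\epsilon}\Big)=0.
$$
Since $Y$ divides $f_0$, the function $\Phi_i$ is a polynomial in $(h,\epsilon)$, and
$$
\Phi_i(h,0)=\tact_{\Gamma_i}\big(Y\omega_i+h(X,0,Z)\big).
$$

Consider the system of \S \ref{sec:maximality}, where $\disc_{H_i}(h)$ is replaced by $\Phi_i(h,0)$ for $1\leq i\leq l$. On the affine space (\ref{eq:affine}), we have
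$$
\Phi_i(h,0)=\tact_{\Gamma_i}\big(Y\omega_i+P_i+u_i\,Z\omega_i\big).
$$
The variables are again separated. By Lemma \ref{lem:curve}, the system has $\prod_i\mu(m_i)$ simple real solutions. None of them vanishes at a node of $f_0$.

These solutions persist when $\Phi_i(h,0)$ is replaced by $\Phi_i(h,\epsilon)$ and the points $p_j$ by nearby real points $p_j'$, the values $v_j=g(p_j)$ being kept. As in the proof of Proposition \ref{prop:transfer}, we take $\epsilon>0$ small and $f_0(p'_j)=-\epsilon v_j$. We get $\prod_i\mu(m_i)$ real curves $f_0+\epsilon h$ through the $p'_j$ and tangent to the $C_i$. They are simple solutions, and they are nonsingular by the argument given there. Their number is the product of the degrees of the equations, so there is no other solution. $\Box$

\end{document}
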